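\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\hA{\hat{\mathcal{A}}}
\def\hF{\hat{\mathcal{F}}}
\def\hG{\hat{\mathcal{G}}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\p{\partial}
\def\e{\epsilon}
\def\la{\lambda}
\def\mix{\mathrm{mix}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Normal forms of Poisson pencils]{Normal forms of semisimple Poisson pencils with several independent variables}
\author{Claude}
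\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to Miura transformations, the dispersive deformations of semisimple Poisson pencils of hydrodynamic type with two independent variables and any number of dependent variables. With more independent variables the same classification holds for scalar pencils, and for all pencils whose first bracket is undeformed. A complete set of invariants consists of the central invariants, one vector-valued function for each canonical coordinate, and a matrix of power series in the transversal momenta. We find all relations among these data and construct a pencil for every admissible choice. In particular there are local bi-Hamiltonian structures, depending on infinitely many arbitrary functions, that no Miura transformation makes one-dimensional. Each of them has a hierarchy of local commuting flows.
\end{abstract}
\maketitle

\section*{Introduction}

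Fix a point $u_0\in\C^N$. We write $\cA$ for the algebra of polynomials in the derivatives of $u=(u^1,\dots,u^N)$ with respect to $D$ independent variables $\mathbf x=(x^1,\dots,x^D)$, whose coefficients are germs at $u_0$ of holomorphic functions of $u$. The standard degree of a monomial is its number of derivatives.

We study pairs of compatible Poisson brackets
\begin{multline}\label{pencil}
\{u^i(\mathbf x),u^j(\mathbf x')\}_a=\sum_{\alpha}\Big(g_a^{ij\alpha}(u)\p_\alpha+\sum_k b^{ij\alpha}_{a,k}(u)\,\p_\alpha u^k\Big)\delta(\mathbf x-\mathbf x')\\
+\sum_{n\geq1}\e^n\sum_{|S|\leq n+1}A^{ij}_{a,n,S}\,\p^S\delta(\mathbf x-\mathbf x'),\qquad a=1,2,
\end{multline}
where $A^{ij}_{a,n,S}\in\cA$ has degree $n+1-|S|$. We denote the brackets by $P_1,P_2$, the pencil by $P=P_2-\la P_1$, and its leading term by $P^0$. Two pencils are \emph{Miura equivalent} if they are related by a substitution $u\mapsto u+\sum_{n\geq1}\e^nF_n$ with $F_n\in\cA^N$ of degree $n$. A bracket is \emph{trivial} if it is Miura equivalent to its leading term. All series in $\e$ are formal, and no common domain is required for their coefficients.

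We call $P$ \emph{semisimple} if, for some linear coordinates $\mathbf x=(x,y)$, $y=(y^1,\dots,y^{D-1})$, the restriction of $P^0$ to fields independent of $y$ is semisimple in the usual sense. This means that its metrics $g_1,g_2$ satisfy $\det g_1(u_0)\neq0$, and that the roots of $\det(g_2-\la g_1)$ are distinct at $u_0$ and form a coordinate system. We take these roots as the variables $u^i$. Then~\cite{f01,dlz06}
\[
g_2-\la g_1=\diag\big(f^i(u)(u^i-\la)\big),\qquad u_0=(\la_1,\dots,\la_N).
\]

Our aim is to classify semisimple pencils. The first theorem reduces the problem to leading terms that involve a single direction.

\begin{theorem}\label{thm:split}
The leading term of a semisimple pencil $P$ is a direct sum of one-dimensional pencils along pairwise distinct constant directions. The pencil $P$ is Miura equivalent to a direct sum of deformations of these summands, and these deformations are unique up to Miura equivalence. The first bracket of $P$ is trivial if and only if the first brackets of all the summands are.
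\end{theorem}

A single bracket with $D\geq2$ has many non-trivial deformations. The second theorem gives cases in which a compatible partner excludes all of them.

\begin{theorem}\label{thm:darboux}
If $D=2$ or $N=1$, the first bracket of every semisimple pencil is trivial.
\end{theorem}

Suppose now that $P^0$ contains only derivatives in $x$. For $\la$ near $\la_i$ the metric $g_2-\la g_1$ has a flat coordinate $r_i$ with $|dr_i|^2=1$, unique up to sign, that equals $\sqrt{u^i-\la}$ times a holomorphic unit (Lemma~\ref{flat}). Set
\[
w_i=\tfrac12r_i^2,\qquad W^0_{ij}(\la)=\tfrac12f^i(u_0)\frac{\p w_i}{\p u^j}(u_0,\la).
\]
Let $R_i=\C\{\la-\la_i\}$ and let $l=(l_1,\dots,l_{D-1})$ be the momenta dual to $y$. A \emph{transversal matrix} is an $N\times N$ matrix with entries $W_{ij}(\la,l)\in R_i[[l]]$ such that
\begin{gather}
W_{ij}(\la,0)=W^0_{ij}(\la),\qquad W_{ij}(\la_i,l)=\delta_{ij},\label{W1}\\
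\sum_jf^j(u_0)(\la_j-\la)\,W_{ij}(\la,l)\,W_{ij}(\la,-l)\quad\text{is independent of $l$.}\label{W2}
\end{gather}
Two transversal matrices are \emph{equivalent} if they are related by
\begin{equation}\label{W3}
W_{ij}\mapsto e^{(\alpha_i(\la)-\alpha_j(\la_j))\cdot l}\,W_{ij},\qquad \alpha_i\in R_i^{D-1}.
\end{equation}
These conditions are easy to solve. The off-diagonal entries and the odd parts in $l$ of the series $\log W_{ii}$ can be chosen freely subject to~\eqref{W1}. Then~\eqref{W2} determines the even parts.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P^0$ be a semisimple pencil that contains only derivatives in $x$, and let $N$ and $D$ be arbitrary. The Miura classes of deformations~\eqref{pencil} of $P^0$ with trivial first bracket are in bijection with the collections consisting of
\begin{itemize}
\item functions $c_i\in R_i$ and $\nu_i\in R_i^{D-1}$ with $c_i\nu_i=0$, for $i=1,\dots,N$;
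\item an equivalence class of transversal matrices $W$.
\end{itemize}
A deformation is Miura equivalent to one without derivatives in $y$ if and only if all $\nu_i$ vanish and $W$ is equivalent to $W^0$.
\end{theorem}

\begin{remark}\label{steps}
The bijection is obtained in three steps.
\begin{enumerate}
\item[i.] For $\la$ near $\la_i$, a Miura transformation holomorphic in $\la$ brings $P$ to the normal form
\begin{equation}\label{nf}
\fp(c,\nu)=\int\Big(w\theta\theta_x+\e\, w\theta_x(\nu\cdot\p_y)\theta+6\e^2c\,\theta\theta_{xxx}+\frac12\sum_{a=2}^N\vartheta_a\vartheta_{a,x}\Big)
\end{equation}
with $w=w_i$, $c=c_i(\la)$, $\nu=\nu_i(\la)$, in the notation of Section~\ref{sec:theta}. The $c_i$ are the central invariants.
\item[ii.] Away from the points $\la_i$ the bracket $P$ is trivial. The pencil is recovered by gluing these normal forms over the Riemann sphere, and every gluing gives a pencil.
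\item[iii.] Only the linear part of the gluing matters. The $i$-th row of $W$ is the linearisation at $u_0$ of the variable $w$ of the $i$-th normal form.
\end{enumerate}
\end{remark}

For $D=2$ and any $N$, and for $N=1$ and any $D$, the three theorems classify all semisimple pencils with a given leading term. For $D\geq3$ and $N\geq2$ we do not know whether the first bracket is always trivial, so in that range it is a hypothesis.

For $D=1$ this classification is the basis of the Dubrovin--Zhang approach to integrable hierarchies~\cite{dz01}. Every non-degenerate bracket is then trivial~\cite{g02,dms05,dz01}. The central invariants determine a semisimple pencil~\cite{lz05,dlz06}, and they can be prescribed arbitrarily~\cite{lz13,cps18}. Theorem~\ref{thm:main} extends the last two results to several independent variables, and its proof does not use them.

For $D\geq2$ the classification results known to us concern one bracket at a time. Leading terms were studied in~\cite{dn84,m08,fls15}. Carlet, Casati and Shadrin computed the Poisson cohomology of scalar brackets~\cite{ccs15}, see also~\cite{c26}. They then classified the scalar brackets with $D=2$ by a sequence of numerical invariants~\cite{ccs17}, leaving the bi-Hamiltonian problem aside. By Theorem~\ref{thm:darboux}, all these numerical invariants vanish for the first bracket of a semisimple pencil. Low order deformations with two components were computed in~\cite{c18} for brackets and in~\cite{fns12} for Hamiltonians. Since~\cite{zk84}, recursion operators of the usual kind have been regarded as an essentially one-dimensional phenomenon. Theorem~\ref{thm:split} confirms this for semisimple leading terms. Theorem~\ref{thm:main} shows that it fails for their formal dispersive deformations.

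Several ingredients of the proof are borrowed. The computation for constant brackets follows~\cite{ccs15,ccs17}, and the weight argument for the Virasoro bracket is that of Gelfand and Fuks~\cite{fuks}. The term with $\nu$ in~\eqref{nf} comes from a well-known Novikov algebra~\cite{gd79,bn85}. The gluing is a dressing construction in the spirit of~\cite{z98,gi01}, with the Miura group in place of a matrix group.

Section~\ref{sec:theta} sets up the formalism, and Section~\ref{sec:coh} computes the cohomology of the two local models. Section~\ref{sec:main} proves Theorem~\ref{thm:main} in the order of Remark~\ref{steps}, with one technical lemma postponed to \S\ref{tech}. Theorems~\ref{thm:split} and~\ref{thm:darboux} are proved in Section~\ref{sec:split}. Section~\ref{sec:ex} treats the hierarchies and the scalar case.

\section{Theta formalism with a spectral parameter}\label{sec:theta}

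Let $\hA$ be obtained from $\cA$ by adjoining odd variables $\theta_i$, conjugate to the $u^i$, and all their derivatives. We factor out the constants and put
\[
\hG=\hA\Big/\sum_\alpha\p_{y^\alpha}\hA,\qquad \hF=\hG/\p_x\hG.
\]
The projection to $\hF$ is written $\int$. These spaces are graded by the standard degree, by the super degree $p$, which counts odd variables, and by the \emph{$x$-degree} $s$, which counts derivatives in $x$. Elements of $\hF^1$ are evolutionary vector fields. A bracket with Hamiltonian operator $P$ is identified with $\frac12\int\theta_iP^{ij}\theta_j\in\hF^2$. The Schouten bracket
\[
[P,Q]=\int\Big(\frac{\delta P}{\delta\theta_i}\frac{\delta Q}{\delta u^i}+(-1)^p\frac{\delta P}{\delta u^i}\frac{\delta Q}{\delta\theta_i}\Big),\qquad P\in\hF^p,
\]
is additive in the standard degree and in the $x$-degree. For a Poisson bivector $P$, the differential $d=[P,\cdot\,]$ is induced by the derivation of $\hA$ that commutes with total derivatives and sends $u^i$ to $\delta P/\delta\theta_i$ and $\theta_i$ to $\delta P/\delta u^i$. The operator $\p_x$ is injective on $\hG$, by the homotopy formulas of~\cite[\S2.6]{ccs15}, which preserve holomorphic coefficients. Hence there is an exact sequence
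\begin{equation}\label{les}
H^p(\hG)\xrightarrow{\p_x}H^p(\hG)\to H^p(\hF)\to H^{p+1}(\hG)\xrightarrow{\p_x}H^{p+1}(\hG).
\end{equation}
If $P$ has $x$-degree one, the two middle maps preserve the $x$-degree.

Miura transformations are the time-one flows $\exp Y$ of vector fields $Y=\sum_{n\geq1}\e^nY_n$ with $\deg Y_n=n$. They act on bivectors by push-forward. If two deformations of a bracket agree below order $\e^n$, their difference at order $\e^n$ is a cocycle for the leading term. When it is a coboundary, it is removed by some $\exp(\e^nY_n)$. The lowest generator $Y_n$ of an automorphism is a cocycle. Finally, the first non-zero correction in a trivial deformation is a coboundary: generators of lower order are cocycles, so their flows fix the leading term and can be factored out.

The \emph{symbol} of a differential operator at a point $u$ is obtained by evaluating its coefficients on the constant field $u$, putting $\e=1$, and replacing $\p_x,\p_y$ by $\kappa,l$. Miura transformations fix constant fields. If $F(\kappa,l)$ is the symbol of the linearisation of one of them, the symbol of a bracket changes by
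\begin{equation}\label{symb}
P(\kappa,l)\mapsto F(\kappa,l)\,P(\kappa,l)\,F(-\kappa,-l)^T.
\end{equation}

We now let all these objects depend on $\la$. Put $\Lambda_0=\mathbb P^1\setminus\{\la_1,\dots,\la_N\}$ and $\Lambda_i=\{\la_i\}$, and let $\Lambda_i^\times$ be an arbitrarily small punctured disc around $\la_i$. An object is \emph{defined over} $\Lambda$ if each of its coefficients is holomorphic in $(u,\la)$ near $\{u_0\}\times\Lambda$. The corresponding rings of constants, that is, of functions of $\la$ alone, are $R_0$, $R_i$ and $R_i^\times$.

By Laurent expansion, functions $F_i$ over $\Lambda_i^\times$, $i=1,\dots,N$, can be written uniquely as
\begin{equation}\label{cauchy}
F_i=F_i^++F^-,
\end{equation}
where $F_i^+$ is defined over $\Lambda_i$, and $F^-$ is defined over $\Lambda_0$ and vanishes at $\infty$. This splitting commutes with total derivatives, so it applies to multivectors. An object over $\Lambda_0$ that extends over every $\Lambda_i$ is independent of $\la$. A pencil has a pole at $\infty$, so over $\Lambda_0$ we tacitly divide it by $\la-\la_1$ when we speak of its cohomology.

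\begin{lemma}\label{flat}
Let $P^0$ be as in Theorem~\ref{thm:main}. Over $\Lambda_0$ there are coordinates $z=u-u_0+O((u-u_0)^2)$ in which $P^0$ is the constant operator $g\,\p_x$, where
\[
g=\diag\big(f^j(u_0)(\la_j-\la)\big).
\]
Over $\Lambda_i$ there are coordinates $w,v^2,\dots,v^N$, with conjugate variables $\theta,\vartheta_2,\dots,\vartheta_N$, in which $P^0=\fp(0,0)$. Moreover
\begin{equation}\label{wexp}
w=2(u^i-\la)/f^i+O\big((u^i-\la)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $z$ take the normal coordinates at $u_0$ of the flat metric $g_2-\la g_1$. Its Christoffel symbols are holomorphic over $\Lambda_0$. Near $\la_i$ substitute $u^i=\la+\sigma^2$. The covariant metric becomes
\[
\frac{4\,d\sigma^2}{f^i}+\sum_{j\neq i}\frac{(du^j)^2}{f^j(u^j-\la)}.
\]
It is holomorphic, non-degenerate, flat and invariant under $\sigma\mapsto-\sigma$. So it has orthonormal flat coordinates $r,v^2,\dots,v^N$, centred at $\sigma=0$, $u^j=\la_j$, with $r$ odd and the $v^a$ even in $\sigma$. The function $r$ is unique up to sign. Now $w=r^2/2$ and the $v^a$ are holomorphic in $(u,\la)$, and $P^0=\fp(0,0)$ in these coordinates. Formula~\eqref{wexp} expresses $|dr|^2=1$ on $\sigma=0$.
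\end{proof}

\section{Poisson cohomology}\label{sec:coh}

Lemma~\ref{flat} leaves two models: $\fp=\fp(0,0)$, and a constant bracket $\fq=\frac12\int\eta^{ab}\vartheta_a\vartheta_{b,x}$ in variables $v^a$, with $\eta$ invertible. Let $R$ be the ring of constants. Let $\Theta$ be the exterior algebra over $R$ on the $\vartheta_a$ and their derivatives in $y$. Let $\cB$ be the odd derivation that commutes with $\p_y$ and sends $\eta^{ab}\vartheta_b$ to $v^a$, so that $d\cB=\p_x$ on $\Theta$.

\begin{proposition}\label{coh}
\leavevmode
\begin{enumerate}
\item[(a)] A cocycle in $\hF^1$ of positive standard degree is the sum of a coboundary, an infinitesimal rotation $\delta v=\eta S(\p_y)v$ with $S$ a skew-adjoint operator with coefficients in $R$, and, in the case of $\fp$, a translation $\delta w=(\alpha\cdot\p_y)w$ with $\alpha\in R^{D-1}$.
\item[(b)] In positive $x$-degree and standard degree at least two, $H^2(\hF)$ vanishes for $\fq$. For $\fp$ it is the free $R$-module with basis $\int w\theta_x\theta_{y^\alpha}$, $\alpha=1,\dots,D-1$, and $\int\theta\theta_{xxx}$.
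\item[(c)] For $\fq$, the cocycles in $\hF^2$ of $x$-degree zero are the elements of $\int(\Theta^2+\cB\Theta^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The differential is given by
\[
dv^a=\eta^{ab}\vartheta_{b,x},\qquad dw=2w\theta_x+w_x\theta,\qquad d\theta=\theta\theta_x.
\]
We use two homotopies, both odd derivations that commute with $\p_y$. The first sends $\eta^{ab}\p_x^{s+1}\vartheta_b$ to $\p_x^sv^a$ for $s\geq0$ and kills the other generators. Its anticommutator with $d$ counts these two kinds of variables. The second is $\p/\p\theta_x$. Its anticommutator with $d$ is the \emph{weight}, for which $\p_x^s\p_y^Tw$ has weight $s+2$ and $\p_x^s\p_y^T\theta$ has weight $s-1$. Division by a non-zero count or weight preserves convergence. Thus $\hA$ retracts, compatibly with $\p_y$, onto $\cC\otimes\Theta$, where $\cC$ consists of the polynomials of weight zero in $w,\theta$ and their derivatives. For $\fq$ we put $\cC=\C$.

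The augmentation ideal $\bar\Theta$ of $\Theta$ is free over $R[\p_y]$. Hence
\begin{equation}\label{HG}
H(\hG)=H(\hG_w)\oplus\big(H(\cC)\otimes\bar\Theta/\p_y\bar\Theta\big),
\end{equation}
where $\hG_w$, and likewise $\hF_w$, is the direct summand that involves only $w$ and $\theta$.

We claim that
\begin{equation}\label{HC}
H^0(\cC)=\C,\qquad H^1(\cC)=0,\qquad H^2(\cC)\text{ has $x$-degree zero.}
\end{equation}
A monomial of degree $m$ in $w$ and its derivatives has weight $s-p+2m$, and $d$ preserves $m$. So $\cC^0=\C$ and $\cC^1=\C[\p_y]\theta_x$, on which $d$ is injective. In $\cC^2$ we have $(s,m)=(0,1)$ or $(2,0)$. An element of the second type is a $2$-cochain $\gamma$ of weight zero on the Lie algebra spanned by the fields $e_ja=x^{j+1}a(y)\p_x$. The cocycle condition on $(e_{-1}a,e_{-1}b,e_2c)$ gives $\gamma(e_{-1}a,e_1bc)=\gamma(e_{-1}b,e_1ac)$. So $\gamma(e_{-1}a,e_1c)$ depends only on $ac$, and we can make it zero by subtracting a coboundary. The condition on $(e_{-1}a,e_0b,e_1)$ then gives $\gamma(e_0a,e_0b)=0$. This proves~\eqref{HC}.

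In super degree at most three, the second summand of~\eqref{HG} therefore has $x$-degree zero. In super degree at most two it is $\bar\Theta/\p_y\bar\Theta$. By~\eqref{les}, it contributes to $H^1(\hF)$ and $H^2(\hF)$ only in $x$-degree zero, where there are no coboundaries. On $\Theta$ the connecting map is inverted by $\cB$. This gives (c). It also shows that the contribution to $H^1(\hF)$ consists of the shifts $\int\vartheta_a$, which have degree zero, and the rotations $\int\cB\Theta^2$.

It remains to treat $\hF_w$. By~\eqref{les} its cohomology has weight $0$ or $1$. We use the Lie algebra of $\int w\theta\theta_x$, which on exponentials is, up to sign, $[e_{\kappa,l},e_{\kappa',l'}]=(\kappa-\kappa')e_{\kappa+\kappa',l+l'}$.

For $p=1$ the only non-zero elements of these weights are $\int\theta\,a(\p_y)w$. They are cocycles exactly when $a$ is a linear form. This completes (a).

For $p=2$ and $s\geq1$ the possibilities are $(s,m)=(2,0)$, $(3,0)$ and $(1,1)$. A cochain with $m=0$ has a symbol $\kappa^sa(l)$. It is closed when
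\[
\sum_{\mathrm{cyclic}}(\kappa_1-\kappa_2)\kappa_3^s\,a(l_3)=0
\]
for all triples of momenta with sum zero. Putting $\kappa_3=0$ shows that $a$ is constant and $s=3$, unless $a=0$. We obtain the class $\int\theta\theta_{xxx}$.

A cochain of type $(1,1)$ adds $\kappa\,\mu(l,l')-\kappa'\mu(l',l)$ to the structure constant, for a polynomial $\mu$. The coboundaries are $\mu=a(l+l')-a(l)-a(l')$. The coefficients of $\kappa_1^2$ and $\kappa_1\kappa_2$ in the linearised Jacobi identity give
\begin{gather}
\mu(l_1,l_2)+\mu(l_1+l_2,l_3)=\mu(l_1,l_3)+\mu(l_1+l_3,l_2),\label{nov1}\\
\mu(l_1,l_2)+\mu(l_1,l_3)-\mu(l_1,l_2+l_3)=\mu(l_2,l_1)+\mu(l_2,l_3)-\mu(l_2,l_1+l_3).\label{nov2}
\end{gather}
Put $\phi(l)=\mu(0,l)$. By~\eqref{nov1} with $l_1=0$, the polynomial $\mu(l,l')-\phi(l')$ is symmetric. It satisfies~\eqref{nov1}, so it is a symmetric $2$-cocycle of the additive group, and hence a coboundary. We may thus take $\mu(l,l')=\phi(l')$. Then~\eqref{nov2} says that $\phi$ is affine, hence linear in standard degree at least two. A non-zero $\mu$ of this form is not symmetric, so it is not a coboundary. These are the classes $\int w\theta_x\theta_{y^\alpha}$.
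\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section $P^0$ contains only derivatives in $x$.

\subsection{}

We begin with the local normal forms.

\begin{lemma}\label{positive}
Let $P$ be a deformation of $P^0$. If $D=2$, or $N=1$, or $P_1$ is trivial, then every term of $P$ has positive $x$-degree.
\end{lemma}

\begin{proof}
Otherwise let $\e^n\omega$, with $\omega=\omega_2-\la\omega_1$, be the lowest term of $x$-degree zero. The components of $[P,P]=0$ of $x$-degree one and zero give $[P^0,\omega]=0$ and $[\omega,\omega]=0$.

Suppose that $P_1$ is trivial. By Proposition~\ref{coh}(b) we can remove the corrections to $P_1$ below order $\e^n$, and this does not change $\omega$. The term of order $\e^n$ in $P_1$ is then a coboundary, so it has positive $x$-degree. Hence $\omega_1=0$.

In all three cases Lemma~\ref{technical}(b) below gives $\omega=0$.
\end{proof}

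\begin{proposition}\label{local}
The bivector $\fp(c,\nu)$ is Poisson if and only if $c\nu=0$. If every term of $P$ has positive $x$-degree, there are Miura transformations $\Phi_0$ over $\Lambda_0$ and $\Phi_i$ over $\Lambda_i$ such that
\[
\Phi_0P=P^0,\qquad \Phi_iP=\fp(c_i,\nu_i).
\]
The functions $c_i\in R_i$ and $\nu_i\in R_i^{D-1}$ depend only on the Miura class of $P$.
\end{proposition}

\begin{proof}
Up to sign, the structure constants of $\fp(0,\nu)$ are $\kappa(1-\nu\cdot l')-\kappa'(1-\nu\cdot l)$, and they satisfy the Jacobi identity. The bivector $\fp(c,0)$ is Poisson as well. The only other term in $[\fp(c,\nu),\fp(c,\nu)]$ is a non-zero numerical multiple of
\begin{equation}\label{obstr}
\e^3c\int\theta_{xxx}\,\theta_x\,(\nu\cdot\p_y)\theta.
\end{equation}
Its symbol is proportional to $c\,\kappa_1\kappa_2\kappa_3\,\nu\cdot(\kappa_1l_2-\kappa_2l_1)$. This proves the first assertion.

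Miura transformations preserve positivity of the $x$-degree. So $\Phi_0$ is constructed order by order from Proposition~\ref{coh}(b). Over $\Lambda_i$ the same proposition lets us arrange that $P=\fp(c_i,\nu_i)+\e^3Q+O(\e^4)$. The Jacobi identity at order $\e^3$ says that $dQ$ cancels~\eqref{obstr}. The only part of $Q$ that can contribute is a combination of the bivectors $\int\theta\,\p_x^3\p_{y^\alpha}\theta$. These vanish, because the operators have even order. Hence $c_i\nu_i=0$ and $\fp(c_i,\nu_i)$ is Poisson. The successive differences between $P$ and $\fp(c_i,\nu_i)$ are now cocycles of degree at least four and positive $x$-degree, so they can all be removed.

The vector $\nu_i$ is the cohomology class of the term of order $\e$, so it is an invariant. By~\eqref{symb}, the determinant of the symbol of $P$ is a unit times $\kappa^N(w+6c_i(\la)\kappa^2)$. By~\eqref{wexp} it vanishes at
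\[
\la=u^i+3f^i(u)\,c_i(u^i)\,\kappa^2+O(\kappa^4).
\]
So $c_i$ is an invariant. This formula also identifies it with the central invariant of~\cite{dlz06,dlz08}.
\end{proof}

\subsection{}

Fix $c_i$ and $\nu_i$ with $c_i\nu_i=0$. Let $\fp_i$ be $\fp(c_i,\nu_i)$ written in the coordinates $u$. It is a deformation of $P^0$ over $\Lambda_i$. A \emph{gluing datum} is a family of Miura transformations $J_i$ over $\Lambda_i^\times$ with $J_iP^0=\fp_i$. Such families exist, since $\fp_i$ has positive $x$-degree and Proposition~\ref{coh}(b) applies over $\Lambda_i^\times$ in the coordinates $z$. Two gluing data are \emph{equivalent} if $J_i'=B_iJ_iB_0$, where $B_i$ is an automorphism of $\fp_i$ over $\Lambda_i$ and $B_0$ is an automorphism of $P^0$ over $\Lambda_0$.

\begin{proposition}\label{glue}
The assignment $P\mapsto(\Phi_i\Phi_0^{-1})$ is a bijection from the Miura classes of pencils with trivial first bracket and invariants $c_i,\nu_i$ to the equivalence classes of gluing data.
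\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{positive} and Proposition~\ref{local}. If $P$ and $P'$ have equivalent data, we can choose the normalising transformations so that the data coincide. Then $\Phi_0'^{-1}\Phi_0=\Phi_i'^{-1}\Phi_i$ for all $i$. This transformation is therefore independent of $\la$, and it takes $P$ to $P'$.

Conversely, every gluing datum factorises as $J_i=\Phi_i\Phi_0^{-1}$, with $\Phi_i$ over $\Lambda_i$ and $\Phi_0$ over $\Lambda_0$. Indeed, suppose that the transformations $\Phi_i^{-1}J_i\Phi_0$ equal $u+\e^nF_i+O(\e^{n+1})$. Split the $F_i$ by~\eqref{cauchy}, and replace $\Phi_i$ by $\Phi_i\exp(\e^nF_i^+)$ and $\Phi_0$ by $\Phi_0\exp(-\e^nF^-)$. This raises $n$. Now put
\[
P=\Phi_0^{-1}P^0=\Phi_i^{-1}\fp_i.
\]
The first expression is holomorphic over $\Lambda_0$, except for a simple pole at $\infty$. The second is holomorphic at $\la_i$. Hence $P$ is a polynomial of degree one in $\la$. It is Poisson for every $\la$, so it is a pencil with leading term $P^0$. Evaluating $\Phi_0$ at $\infty$ shows that its first bracket is trivial.
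\end{proof}

\subsection{}

For a Miura transformation $\Phi$, let $L(\Phi)$ be the symbol of its linearisation at $u_0$, evaluated at $\kappa=0$. The map $L$ is multiplicative. It equals $1$ on flows of Hamiltonian vector fields of $P^0$ or $\fp_i$, since these fields have positive $x$-degree. For a ring of constants $R$ put
\[
O(R)=\big\{A\in\mathrm{Mat}_N(R[[l]]):\ A(0)=1,\ A(l)\,g\,A(-l)^T=g\big\}.
\]
Let $W_i^0$ be the $i$-th row of $W^0$, and put
\[
T_i=\big\{B\in O(R_i):\ W^0_iB=e^{\alpha\cdot l}\,W_i^0\text{ for some }\alpha\in R_i^{D-1}\big\}.
\]

\begin{lemma}\label{linear}
The map $L$ identifies the equivalence classes of gluing data with the double cosets
\[
\textstyle\prod_iT_i\ \big\backslash\ \prod_iO(R_i^\times)\ \big/\ O(R_0).
\]
\end{lemma}

\begin{proof}
Both $P^0$ and $\fp_i$ have the symbol $\kappa g+O(\kappa^3)$ at $u_0$. By~\eqref{symb}, $L$ takes gluing data into $\prod_iO(R_i^\times)$, and automorphisms of $P^0$ over $\Lambda_0$ into $O(R_0)$. Both maps are onto, because for $A\in O(R)$ the rotation $z\mapsto A(\e\p_y)z$ is an automorphism of $P^0$ with linear part $A$.

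The row $W_i^0$ is proportional to $dw$ at $u_0$, and its orthogonal complement is spanned by the $dv^a$. So $T_i$ consists of the linear parts of the translations of $w$ in $y$ combined with the rotations of $v$. All of these preserve $\fp_i$. By Proposition~\ref{coh}(a) and induction on the order, every automorphism of $\fp_i$ is an infinite product of such maps and of Hamiltonian flows. Thus $L$ maps the automorphisms of $\fp_i$ onto $T_i$.

It remains to show that data $J,J'$ with the same linear parts are equivalent. Suppose that they agree below order $\e^n$. The generator of order $\e^n$ of $J_i^{-1}J_i'$ is a cocycle with no rotation component. So it equals $[P^0,H_i]$ for a functional $H_i$ over $\Lambda_i^\times$. Split the $H_i$ by~\eqref{cauchy} and replace $J_i$ by
\[
\exp\big(\e^n[\fp_i,H_i^+]\big)\,J_i\,\exp\big(\e^n[P^0,H^-]\big).
\]
The last factor is defined over $\Lambda_0$, because $H^-$ vanishes at $\infty$. The new datum is equivalent to $J$, has the same linear part, and agrees with $J'$ below order $\e^{n+1}$. The process converges $\e$-adically.
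\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to match the double cosets with the classes of transversal matrices. Let $O_i^+\subset O(R_i)$ be the subgroup of matrices whose $i$-th row at $\la=\la_i$ is the $i$-th row of the identity matrix.

Every double coset meets $\prod_iO_i^+$. Indeed, the lowest non-constant term in $l$ of an element of $\prod_iO(R_i^\times)$ has the form $(gS_i)$ with $S_i(l)=-S_i(-l)^T$. Split the $S_i$ by~\eqref{cauchy}. Then $\exp(gS_i^+)\in O_i^+$ and $\exp(gS^-)\in O(R_0)$. We divide by these on the left and on the right respectively, and continue by induction on the degree in $l$.

To $(A_i)\in\prod_iO_i^+$ we associate the matrix with rows $W_i=W_i^0A_i$. It satisfies~\eqref{W1} and~\eqref{W2}.

Every transversal matrix arises in this way. For rows $X,Y$ put $\langle X,Y\rangle=X(l)\,g\,Y(-l)^T$. By~\eqref{W2}, $\langle W_i,W_i\rangle$ is a non-zero constant times $w_i(u_0,\la)$, so it has a simple zero at $\la_i$. By~\eqref{W1}, $\langle X,W_i\rangle$ vanishes at $\la_i$ for every $X$. The Gram--Schmidt process can therefore be applied to $W_i,dv^2,\dots,dv^N$ over $R_i[[l]]$. It gives a basis that starts with $W_i$, equals $W_i^0,dv^2,\dots,dv^N$ at $l=0$, and has the same Gram matrix as the latter. The transition matrix is the required $A_i\in O_i^+$.

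Suppose that $A_i'=B_iA_iB_0$, with $A_i,A_i'\in O_i^+$, $B_i\in T_i$ and $B_0\in O(R_0)$. Let $\alpha_i$ be the vector associated with $B_i$. The matrix $B_0$ is regular at every $\la_i$, so it is independent of $\la$. Comparing the $i$-th rows at $\la_i$ gives
\[
B_0=\diag\big(e^{-\alpha_j(\la_j)\cdot l}\big).
\]
Hence $W$ and $W'$ are related by~\eqref{W3}. Conversely, if they are so related, this formula defines an element $B_0\in O(R_0)$, and $A_i'B_0^{-1}A_i^{-1}\in T_i$. This establishes the bijection.

A pencil without derivatives in $y$ can be normalised by transformations without derivatives in $y$, so it has $\nu_i=0$ and $W=W^0$. Such a pencil exists for every choice of the $c_i$, by Proposition~\ref{glue} with $D=1$. The last assertion follows.
\end{proof}

\subsection{}\label{tech}

We now prove the lemma on terms without derivatives in $x$.

\begin{lemma}\label{technical}
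Let $\omega=\omega_2-\la\omega_1$ be a bivector of $x$-degree zero and standard degree $n\geq1$, with $[P^0,\omega]=[\omega,\omega]=0$.
\begin{enumerate}
\item[(a)] If $n=1$, then $P^0$ is a direct sum of pencils $P^0_b$, and there are distinct constant vectors $d_b$ such that $\omega$ is obtained by replacing $\p_x$ with $d_b\cdot\p_y$ in each $P^0_b$.
\item[(b)] If $n\geq2$, and if $D=2$ or $N=1$ or $\omega_1=0$, then $\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the form of $\omega$ near $\la_i$.} Where $r\neq0$ we use the flat coordinates $\zeta=(r,v)$ from the proof of Lemma~\ref{flat}. By Proposition~\ref{coh}(c), the operator of $\omega$ has the form
\[
M=E+\{\zeta,\cdot\,\}.
\]
Here $E$ is a skew-adjoint operator and $\{\,,\}$ is a bidifferential operation. Both have constant coefficients and are homogeneous of order $n$ in $\p_y$, and the form
\[
\chi(\xi_1,\xi_2,\xi_3)=\int\big(\{\xi_1,\xi_2\},\xi_3\big)\,dy
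\]
is totally skew-symmetric. The equation $[\omega,\omega]=0$ says that $\{\,,\}$ is a Lie bracket and $E$ is a derivation of it.

The coefficients of $\omega$ are holomorphic in $w$ and $v$. In particular $\omega$ is invariant under $r\mapsto-r$, so the components $E^{rv}$, $\chi^{rvv}$ and $\chi^{rrr}$ vanish. The variable conjugate to $r$ is $r\theta$. The part of $\omega$ that is quadratic in $\theta$ is therefore quadratic in $r$, and so it must be linear in $w=r^2/2$. This means that its symbol depends on the momenta of the two factors $r$ only through their sum. Writing $\chi^{rrv}$ as a function of its first two momenta, we find that
\[
\chi^{rrv}(l_1+q,l_2-q)+\chi^{rrv}(l_1-q,l_2+q)
\]
is independent of $q$. The same holds for $E^{rr}(l+q)+E^{rr}(l-q)$. Together with skew-symmetry this gives
\[
\chi^{rrv}(l_1,l_2)=(l_1-l_2)\cdot a(l_1+l_2),\qquad E^{rr}(l)=e\cdot l,
\]
where $e$ is a vector and $a$ consists of one polynomial vector for each $v^2,\dots,v^N$. Up to signs, the symbol of $M$ at a constant field has the entries
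\begin{equation}\label{Msymb}
M^{rr}=\big(e+2a(0)v\big)\cdot l,\qquad M^{rv}=r\;l\cdot a(l).
\end{equation}

\emph{Step 2: the symbol.} By~\eqref{Msymb}, the symbols $\omega^{ww}$ and $\omega^{wv}$ are divisible by $w$. On $w=0$ the form $dw$ is proportional to $du^i$. So, in canonical coordinates, the symbol $\omega^{ij}$ vanishes at $\la=u^i$, and by skew-symmetry also at $\la=u^j$. It has degree at most one in $\la$, whence
\[
\omega^{ij}=\delta^{ij}f^i(u)(u^i-\la)\,\rho_i(u,l).
\]
Thus the symbol of $M$ is diagonal in the coframe $du^j$, with eigenvalues $\rho_j$.

Since $n\geq1$, constants commute under $\{\,,\}$ and are killed by $E$. So for constant $\zeta$ the operators $E+\{\zeta,\cdot\,\}$ commute with each other, and the symbol of $M$ commutes with its derivatives in $\zeta$. If a diagonalisable matrix commutes with its derivatives, its spectral projectors are constant. Group the indices according to equality of the functions $\rho_j$. We have shown that the corresponding coordinate distributions are parallel, that is, $\p f^j/\p u^k=0$ for $j,k$ in different groups. So $P^0$ is a direct sum over the groups.

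By uniqueness, $r$ is a flat coordinate of the summand that contains $i$. Hence $dr$ is an eigenvector with eigenvalue $\rho_i$, and~\eqref{Msymb} gives
\begin{equation}\label{div}
l\cdot a(l)=0,\qquad\text{and so}\qquad a(0)=0,\qquad \rho_i=e\cdot l.
\end{equation}
In particular $\rho_i$ is a linear form in $l$ that does not depend on $u$.

\emph{Step 3: proof of (a).} Let $n=1$, and write $\rho_i=d_b\cdot l$ for $i$ in the group $b$. The bivector described in (a) is a cocycle with the same symbol as $\omega$. For their difference, $E=0$ and $\chi$ vanishes whenever one of its three momenta does. As $\chi$ is linear in the momenta, it is zero.

\emph{Step 4: proof of (b).} Let $n\geq2$. By homogeneity all $\rho_i$ vanish. So $\omega$ vanishes on constant fields, and its linearisation at a constant field is a tensor $\omega^{ij}_k$, of degree at most one in $\la$. In canonical coordinates
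\[
\chi^{ijk}=\pm\,\omega^{ij}_k\,f^k(u^k-\la).
\]
We claim that $\chi^{ijk}=0$ unless $i=j=k$. For $N=1$ there is nothing to prove. If $\omega_1=0$, then $\chi^{ijk}$ has degree at most one in $\la$, and by skew-symmetry it vanishes at $u^i$, $u^j$ and $u^k$. The claim follows. If $D=2$, then~\eqref{div} gives $a=0$, so $\chi$ is annihilated by $dr$. Then $\omega^{ij}_k$ vanishes at $\la=u^i$ and at $\la=u^j$. It is therefore zero for $i\neq j$, and the claim follows from the skew-symmetry of $\chi$.

The identity $\chi^{rrr}=0$ now reads $\sum_j\chi^{jjj}(\p w/\p u^j)^3=0$. For $j\neq i$ the derivative $\p w/\p u^j$ is divisible by $u^i-\la$. So $\chi^{iii}$ is divisible by $(u^i-\la)^3$. It has degree at most two in $\la$, hence it vanishes. Thus $\chi=0$, and $E=0$ because the symbol is zero.
\end{proof}

\section{Reduction to a single direction}\label{sec:split}

Let $P$ be any semisimple pencil. Decompose its leading term by $x$-degree as $P^x+\omega$. Then $P^x$ is a one-dimensional semisimple pencil and $[P^x,\omega]=[\omega,\omega]=0$. By Lemma~\ref{technical}(a), $P^0$ is a direct sum of one-dimensional pencils along the distinct directions $X_b=\p_x+d_b\cdot\p_y$. This is the first assertion of Theorem~\ref{thm:split}.

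Let $\hF_b\subset\hF$ be the subcomplex that involves only the variables of the summand $b$. Put $\hF_\mix=\hF/\sum_b\hF_b$, and define $\hG_\mix$ in the same way. In each summand we use the coordinates of Lemma~\ref{flat}. Over $\Lambda_i$ exactly one summand has a variable $w$, and over $\Lambda_0$ and $\Lambda_i^\times$ none does.

\begin{lemma}\label{mixed}
Over each of $\Lambda_0$, $\Lambda_i$ and $\Lambda_i^\times$ we have $H^0(\hF_\mix)=H^1(\hF_\mix)=0$. The group $H^2(\hF_\mix)$ consists of sums of bivectors $\int\vartheta\,q(\p)\vartheta'$. Here $\vartheta,\vartheta'$ are conjugate to coordinates, other than $w$, of two different summands $b,b'$, and the polynomial $q$ is taken modulo $X_b$ and $X_{b'}$.
\end{lemma}

\begin{proof}
Apply the homotopies of Proposition~\ref{coh} in each summand, with $X_b$ in place of $\p_x$. Let $M_b$ be the cohomology of the densities of the summand $b$, modulo constants. By~\eqref{HC}, $M_b^0=0$ and $M_b^1=\Theta_b^1$. Moreover $M_b^1$ and $M_b^2$ are spaces of cocycles without derivatives along $X_b$. On these two spaces $X_b$ acts as zero, and every non-zero combination of the $\p_{y^\alpha}$ acts injectively.

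Consider the part of $\hG_\mix$ that involves exactly the summands in a set $I$, with $|I|\geq2$. Choose $b'\in I$ without a variable $w$. As in~\eqref{HG}, the cohomology of this part is
\[
\Big(\bigotimes_{b\in I\setminus\{b'\}}M_b\Big)\otimes\bar\Theta_{b'}/\p_y\bar\Theta_{b'}.
\]
On $\hG$ we have $\p_x=X_{b'}$. This operator kills the last factor, and it acts on $M_b^1$ and $M_b^2$ as $(d_{b'}-d_b)\cdot\p_y$. In total super degree at most three, the first factor is $M_b^1$, $M_b^2$ or $\Theta_b^1\otimes\Theta_{b''}^1$. In each case $\p_x$ is injective. By~\eqref{les}, $H^p(\hF_\mix)$ is the cokernel of $\p_x$ on $H^p(\hG_\mix)$ for $p\leq2$. This is the statement.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:split} and~\ref{thm:darboux}]
Suppose that $P$ is a direct sum below order $\e^n$. Its term of order $\e^n$ defines a cocycle $Q\in\hF^2_\mix$ of degree at most one in $\la$. Take the $(b,b')$ block of the symbol of $Q$, for $b\neq b'$, and restrict it to the common zeros of $X_b$ and $X_{b'}$. For a coboundary this restriction vanishes, by the infinitesimal form of~\eqref{symb}. By Lemma~\ref{mixed} these restrictions determine the class of $Q$, and over $\Lambda_i$ they are annihilated by $dw$. So the restricted entry $Q^{ij}$ vanishes at $\la=u^i$ and at $\la=u^j$, and is therefore zero.

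It follows that $Q=[P^0,Y_0]$ over $\Lambda_0$ and $Q=[P^0,Y_i]$ over $\Lambda_i$. Since $H^1(\hF_\mix)=0$, we have $Y_i-Y_0=[P^0,H_i]$ over $\Lambda_i^\times$. Splitting the $H_i$ by~\eqref{cauchy}, we find that
\[
Y_i-[P^0,H_i^+]=Y_0+[P^0,H^-]
\]
is independent of $\la$. This vector field gives a Miura transformation that removes $Q$. By induction $P$ is equivalent to a direct sum.

Next take a Miura transformation between two direct sums, and suppose that it is not itself a direct sum. Composing it with a direct sum of transformations, we may assume that its lowest generator has a non-zero image $Y\in\hF^1_\mix$. This $Y$ is a cocycle independent of $\la$. By Lemma~\ref{mixed}, $Y=[P^0,H]$ over $\Lambda_0$ and over each $\Lambda_i$, and these primitives agree on the punctured discs. So $H$ is holomorphic on $\mathbb P^1$. It vanishes at $\infty$, where $P^0$ has a pole. Hence $H=0$ and $Y=0$, a contradiction. This proves the uniqueness of the summands.

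If all summands have trivial first brackets, so does $P$. Otherwise we can arrange that their first brackets are undeformed below some order $\e^n$, and that one of them has a non-zero cohomology class at that order. This class remains non-zero in $\hF$: setting the other fields equal to constants, and their conjugate variables to zero, is a retraction of complexes $\hF\to\hF_b$. So $P_1$ is not trivial. Theorem~\ref{thm:split} is proved.

If $D=2$ or $N=1$, Lemma~\ref{positive} and Proposition~\ref{local} apply to each summand. The value of $\Phi_0$ at $\infty$ trivialises its first bracket. This proves Theorem~\ref{thm:darboux}.
\end{proof}

\section{Hierarchies and the invariants of scalar pencils}\label{sec:ex}

\begin{corollary}
Every pencil in Theorem~\ref{thm:main} has $N$ infinite Lenard--Magri chains of local Hamiltonians, in involution for both brackets, which deform those of $P^0$.
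\end{corollary}

\begin{proof}
The functionals $\int z^a\circ\Phi_0$ are Casimirs of $P_2-\la P_1$ and are holomorphic at $\infty$. Expand them as $\sum_{k\geq0}H^a_k\la^{-k}$. Then $[P_1,H_0^a]=0$ and $[P_1,H^a_{k+1}]=[P_2,H^a_k]$. Involutivity is the usual consequence of this recursion.
\end{proof}

For $N=1$ we have $W=W^0e^{h}$ with $h$ odd in $l$, and~\eqref{W3} removes the part of $h$ that is linear in $l$. In the setting of~\cite{ccs17} the result is as follows.

\begin{corollary}
For $N=1$ and $D=2$, the Miura classes of deformations of a semisimple pencil are parametrised by germs $c(\la)$ and $\nu(\la)$ with $c\nu=0$, together with an arbitrary sequence of germs $h_1(\la),h_2(\la),\dots$ vanishing at $u_0$. Here $W=W^0\exp\sum_{k\geq1}h_k(\la)\,l^{2k+1}$.
\end{corollary}

We end with the lowest new invariants of the pencil $P^0=\frac12\int(u-\la)\theta\theta_x$, for which $w=2(u-\la)$ and $W^0=1$.

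\begin{example}
For $c=0$ and constant $\nu$, the normal form~\eqref{nf} is already a pencil:
\[
P_1=\frac12\int\theta\theta_x,\qquad P_2=\frac12\int\big(u\theta\theta_x+\e\nu\,u\theta_x\theta_y\big).
\]
The correction is the vorticity bracket of a planar ideal fluid. Every non-degenerate bracket in this pencil is trivial, but for $\nu\neq0$ the pencil is not Miura equivalent to $P^0$.
\end{example}

\begin{example}
Take $\nu=0$, $c=1/24$ and $W=\exp(h(\la)l^3)$, with $h(u_0)=0$ and $h\neq0$. The normal form is the KdV pencil, and we glue it to itself by a rotation. To lowest order this rotation is $u\mapsto u+\e^3F$, where
\[
F=2h(\la)\sqrt{u-\la}\;\p_y^3\sqrt{u-\la}
=h(\la)\Big(u_{yyy}-\frac{3u_yu_{yy}}{2(u-\la)}+\frac{3u_y^3}{4(u-\la)^2}\Big).
\]
The part $F^-$ is the polar part at $\la=u$. It equals $\frac34\big(h(u)u_y^2\big)_y\,\la^{-1}+O(\la^{-2})$. The variation of $P^0$ along $F^-$ is independent of $\la$, so it can be computed at $\infty$. Modulo $\e^4$ we obtain $P_1=\frac12\int\theta\theta_x$ and
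\[
P_2=\int\Big(\frac12u\theta\theta_x+\frac{\e^2}{16}\theta\theta_{xxx}
+\frac{3\e^3}4\,\theta_y\big(2h(u)u_y\theta_{xy}+h'(u)u_y^2\theta_x\big)\Big).
\]
The first non-linear flow of the hierarchy is
\begin{equation}\label{flow}
u_t=uu_x+\frac{\e^2}{12}u_{xxx}-\e^3\big(3h(u)u_yu_{yy}+h'(u)u_y^3\big)_x+O(\e^4).
\end{equation}
By Theorem~\ref{thm:main} it extends to all orders as a local bi-Hamiltonian equation.

The derivatives in $y$ cannot be removed even from the single equation~\eqref{flow}. Only Miura generators of $x$-degree zero affect its part of $x$-degree one. Those of order less than $\e^3$ would have to commute with $uu_x$, and can be factored out. The commutator of $uu_x$ with a generator $\alpha(u)u_{yyy}+\beta(u)u_yu_{yy}+\gamma(u)u_y^3$ is
\[
3\alpha\,(u_yu_{yy})_x+\beta\,(u_xu_yu_{yy}+2u_y^2u_{xy})+2\gamma\,u_xu_y^3.
\]
Here $u_xu_yu_{yy}$ and $u_y^2u_{xy}$ occur in the ratio $1:2$. In~\eqref{flow} both have the non-zero coefficient $-3\e^3h'(u)$.
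\end{example}

\end{document}
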